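# A short proof of the angularity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernig, Fu and Solanes conjectured, and Wannerer proved, that the Lipschitz–Killing algebra of a Riemannian manifold preserves the angular curvature measures. We give a short direct proof. Diagonalizing a second fundamental form shows that angularity is equivalent to a rotational symmetry of the density of the measure at a corner. Cutting with a random Euclidean ball preserves this symmetry. No classification of angular curvature measures and no representation theory is needed.

## 1. Introduction

Let $M$ be a Riemannian manifold. The space $\mathcal C(M)$ of smooth curvature measures is a module over Alesker's algebra $\mathcal V(M)$ of smooth valuations. The intrinsic volumes span the Lipschitz–Killing subalgebra $\mathcal{LK}(M)$. Let $\mathcal A(M)\subset\mathcal C(M)$ be the space of curvature measures that are angular at every point. The definitions are recalled in Section 2.

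**Theorem 1.** *Let $\mu\in\mathcal{LK}(M)$, $\Phi\in\mathcal C(M)$ and $p\in M$. If $\Phi$ is angular at $p$, then so is $\mu\cdot\Phi$. In particular,*
$$\mathcal{LK}(M)\cdot\mathcal A(M)\subset\mathcal A(M).$$

**Previous results.** This inclusion is the angularity conjecture of Bernig, Fu and Solanes [3]. They proved it for translation-invariant curvature measures on $\mathbb R^n$ and for invariant curvature measures on complex space forms. Wannerer [9] proved the general case, and I know of no other proof of it. His argument has four parts:

1. A classification of translation-invariant angular curvature measures. It uses the Littlewood–Richardson rule, Littlewood's restriction rule and Strichartz's highest weight vectors on Grassmannians.
2. Invariance of angularity under isometric pullback, deduced from part 1.
3. An extension theorem from $M\subset\mathbb R^N$ to $\mathbb R^N$ that keeps angularity along $M$. It is proved by induction along the filtration of $\mathcal C(M)$, using parts 1 and 2.
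4. The case $M=\mathbb R^N$, by Crofton's formula and a computation from [3].

Wannerer later proved a stronger form of part 1 in [10], using representation theory and Alesker's irreducibility theorem.

**What is new.** The proof given here uses none of these four results. It works on $M$ itself and has two steps.

* Angularity at $p$ means that the density of $\Phi$ at any curved corner at $p$ is unchanged when the corner is rotated about its edge (Lemma 3).
* Multiplication by $\mathcal{LK}(M)$ is given by cutting with a random ball, and this operation commutes with those rotations (Lemma 5 and Section 5).

From valuation theory we use only the three general facts (F1)–(F3) below. None of them concerns angularity, and [9] rests on the same foundations. We also obtain the pointwise statement on every $M$, which [9] states for $M=\mathbb R^n$.

The proof of Theorem 1 ends in Section 5. Section 6 is not needed for it, and gives short proofs of the other two theorems of [9], namely parts 1 and 2 above.

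**Borrowed ideas.** Expanding along principal directions on the normal cycle goes back to Zähle [11]. Testing on exponential images of cones, and slicing by random hyperplanes, appear in [3, 9]. Shrinking a normal cone to a ray appears in [9]. The symmetry in Section 5 was suggested by the independence of gradient and Hessian for Gaussian fields, as used by Adler and Taylor [1].

## 2. Definitions and standard facts

Let $n=\dim M$. All statements are local, so we assume that $M$ is oriented.

A *polyhedron* $P\subset M$ is a compact smooth submanifold with corners. It is the disjoint union of its strata, the open faces. Its *normal cone* at a point is the polar of its tangent cone. The *normal cycle* $\operatorname{nc}(P)\subset SM$ consists of the unit vectors in the normal cones, and is oriented like the boundary of a thin tube around $P$. Viewed in the cosphere bundle, it does not depend on the metric [5, §3].

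Let $\pi:SM\to M$ be the projection. A *smooth curvature measure* $\Phi=[\omega,\phi]$ is given by forms $\omega\in\Omega^{n-1}(SM)$ and $\phi\in\Omega^n(M)$ through
$$\Phi(P,U)=\int_{\operatorname{nc}(P)\cap\pi^{-1}U}\omega+\int_{P\cap U}\phi,\qquad U\subset M\text{ Borel}.$$
We fix such forms for each curvature measure we consider. Smooth valuations are the functionals $P\mapsto\Phi(P,M)$.

For $\xi\in S_pM$, the Levi-Civita connection gives a splitting $T_\xi SM=T_pM\oplus\xi^\perp$ into horizontal and vertical parts. So the values of $\omega$ over $p$ define a translation-invariant form on $T_pM\times S_pM$. Together with $\phi_p$, this form defines a translation-invariant curvature measure $\tau_p\Phi$ on $T_pM$.

Following [3, 9], $\Phi$ is *angular at $p$* if there is a function $f$ on the linear subspaces of $T_pM$ such that every convex polytope $\Pi\subset T_pM$ satisfies
$$\tau_p\Phi(\Pi,U)=\sum_F f(\overline F)\,\gamma(F,\Pi)\operatorname{vol}_{\dim F}(F\cap U).\tag{1}$$
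Here $F$ runs over the faces of $\Pi$, and $\overline F$ is the linear subspace parallel to $F$. The external angle $\gamma(F,\Pi)$ is the fraction of $\overline F^\perp$ occupied by the normal cone.

We use the following facts. The first two are contained in [6, Theorem 2.1]; see also [3, §2.2 and Theorem A.1] and [5].

**(F1)** Restriction to a submanifold, open or not, takes smooth valuations and curvature measures to smooth ones. It satisfies $(\mu\cdot\Psi)|_M=\mu|_M\cdot\Psi|_M$.

**(F2)** Let $B(y,r)\subset\mathbb R^N$ be the closed ball with centre $y$ and radius $r>0$. Then $\mu_r(P)=\int_{\mathbb R^N}\chi(P\cap B(y,r))\,dy$ is a smooth valuation, and for every $\Psi\in\mathcal C(\mathbb R^N)$,
$$(\mu_r\cdot\Psi)(P,U)=\int_{\mathbb R^N}\Psi(P\cap B(y,r),U)\,dy.$$

**(F3)** By definition, $\mathcal{LK}(M)$ is spanned by the restrictions of the intrinsic volumes $V_j$ under any isometric embedding $M\subset\mathbb R^N$ [2]. The classical kinematic formula [4] gives $\mu_r=\sum_j\kappa_{N-j}r^{N-j}V_j$, where $\kappa_i$ is the volume of the unit $i$-ball. Hence the valuations $\mu_r|_M$, $r>0$, span $\mathcal{LK}(M)$.

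## 3. Angularity is a symmetry

Let $\Phi=[\omega,\phi]$. Take a unit vector $\xi\in T_xM$, a $k$-dimensional subspace $E\subset\xi^\perp$, and a symmetric bilinear form $L$ on $E$, viewed also as an operator. Choose an orthonormal basis $e_1,\dots,e_{n-1}$ of $\xi^\perp$ whose first $k$ vectors span $E$, and put
$$W(E,\xi,L)=\det(\xi,e_1,\dots,e_{n-1})\;\omega_\xi\big((e_1,Le_1),\dots,(e_k,Le_k),(0,e_{k+1}),\dots,(0,e_{n-1})\big).\tag{2}$$
This does not depend on the basis. Write $w(E,\xi)=W(E,\xi,0)$.

Now choose the basis so that $Le_i=\lambda_ie_i$ for $i\le k$. Then $(e_i,Le_i)=(e_i,0)+\lambda_i(0,e_i)$, and multilinearity gives the key identity
$$W(E,\xi,L)=\sum_{I\subset\{1,\dots,k\}}\Big(\prod_{i\le k,\ i\notin I}\lambda_i\Big)\,w(E_I,\xi),\qquad E_I=\operatorname{span}\{e_i:i\in I\}.\tag{3}$$
No signs appear, because reordering the basis changes both factors in (2) by the same sign.

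A *corner* at $x$ is a triple $D=(E,K,A)$ consisting of

* a subspace $E\subsetneq T_xM$;
* a polyhedral convex cone $K$ that spans the orthogonal complement $E^\perp\subset T_xM$;
* a linear map $\xi\mapsto A_\xi$ from $E^\perp$ to the symmetric bilinear forms on $E$.

The *density* of $\Phi$ at $D$ is
$$\Theta_\Phi(D)=\int_{K\cap S_xM}W(E,\xi,A_\xi)\,d\xi.$$
Here $d\xi$ is the volume measure on the unit sphere of $E^\perp$, which is counting measure if $\dim E^\perp=1$.

Let $F$ be a stratum of a polyhedron $P$, with $\dim F<n$. Each $x\in F$ determines a corner $D_xP=(T_xF,K,A)$. Here $K$ is the normal cone of $P$ at $x$, and $A$ is the second fundamental form of $F$, with the sign convention
$$A_\xi(X,Y)=\langle\nabla_X\tilde\xi,Y\rangle$$
for any normal field $\tilde\xi$ along $F$ that extends $\xi$.

**Lemma 2.** *The function $x\mapsto\Theta_\Phi(D_xP)$ is continuous on $F$, and for Borel sets $U\subset F$,*
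$$\Phi(P,U)=\int_U\Theta_\Phi(D_xP)\,dx.$$

*Proof.* The form $\phi$ contributes nothing, since $\dim F<n$. Over $F$, the normal cycle is a region in the unit normal bundle of $F$. The tangent space of this bundle at $\xi$ has as a basis the vectors in (2), with $E=T_xF$ and $L=A_\xi$.

The tube map $\xi\mapsto\exp(\varepsilon\xi)$ sends these vectors to $e_i+O(\varepsilon)$ for $i\le k$, and to $\varepsilon(e_i+O(\varepsilon))$ for $i>k$. So the basis has orientation $\det(\xi,e_1,\dots,e_{n-1})$. Its first $k$ vectors project to an orthonormal basis of $T_xF$, and the others are an orthonormal basis tangent to the fibre. The formula now follows from Fubini's theorem.

The gradients of local defining functions of $P$ give a smooth frame of the normal bundle of $F$ in which the normal cone is constant. This gives continuity. ∎

Call a corner *flat* if $A=0$ and $K$ is generated by a basis of $E^\perp$. Every flat corner at $p$ occurs at the origin on an arbitrarily small parallelotope $\Pi\subset T_pM$. It then equals $D_pP$ for $P=\exp_p\Pi$, because the second fundamental form of $\exp_p(E)$ vanishes at $p$.

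Let $G_E$ be the group of orthogonal maps of $T_pM$ that fix $E$ pointwise. For $g\in G_E$ and a corner $D=(E,K,A)$ at $p$, put
$$gD=(E,\ gK,\ \xi\mapsto A_{g^{-1}\xi}).$$

**Lemma 3.** *The following are equivalent.*

(a) *$\Phi$ is angular at $p$.*

(b) *For each $E\subsetneq T_pM$, the number $w(E,\xi)$ does not depend on the unit vector $\xi\in E^\perp$.*

(c) *$\Theta_\Phi(gD)=\Theta_\Phi(D)$ for every corner $D=(E,K,A)$ at $p$ and every $g\in G_E$.*

(d) *The identity in (c) holds for flat corners.*

*Proof.* Consider a proper face of a polytope $\Pi\subset T_pM$, with direction $E$ and normal cone $K$. Over its relative interior, the normal cycle is a product with fibre $K\cap S_pM$. As in Lemma 2, $\tau_p\Phi(\Pi,\cdot)$ has there the constant density
$$\int_{K\cap S_pM}w(E,\xi)\,d\xi=\Theta_\Phi(E,K,0).$$
On the interior of $\Pi$ it is a fixed multiple of volume. This shows (b)⇒(a). It also shows (a)⇒(d), since $K$ and $gK$ give the same external angle.

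(d)⇒(b). Divide the identity by the measure of $K\cap S_pM$, and let $K$ shrink to the ray through $\xi$. This gives $w(E,g\xi)=w(E,\xi)$. The group $G_E$ is transitive on the unit sphere of $E^\perp$.

(b)⇒(c). If $\xi\in E^\perp$, then $\xi$ and $g\xi$ are both orthogonal to every subspace $E_I$ in (3). Hence $W(E,g\xi,L)=W(E,\xi,L)$ for every $L$. Therefore
$$\Theta_\Phi(gD)=\int_{K\cap S_pM}W(E,g\xi,A_\xi)\,d\xi=\Theta_\Phi(D).$$

Finally, (c)⇒(d) is trivial. ∎

## 4. Cutting with a ball

Embed $M$ isometrically in $\mathbb R^N$, with $d=N-n\ge2$. To apply (F2) on $M$ we need a routine extension lemma, in which neither the metric nor angularity plays a role.

**Lemma 4.** *Near any $p\in M$, each $\Phi=[\omega,\phi]\in\mathcal C(M)$ is the restriction of an element of $\mathcal C(\mathbb R^N)$.*

*Proof.* Work in the cosphere bundles. Choose coordinates $(x,z)\in\mathbb R^n\times\mathbb R^d$ near $p$ in which $M=\{z=0\}$, and write covectors as $(\xi,\zeta)$. The conormal cones of a polyhedron $P\subset M$ in $\mathbb R^N$ are its conormal cones in $M$ times $\mathbb R^d$.

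So the part of the ambient conormal cycle where $\xi\ne0$ is $\operatorname{nc}(P)\times\mathbb R^d$, with coordinate $\zeta/|\xi|$ on the second factor. The part over the interior of $P$ in $M$ is $\operatorname{int}P\times S^{d-1}$. Orient $\mathbb R^d$ and $S^{d-1}$ so that these are oriented products. These orientations do not depend on $P$.

Let $\rho$ be a compactly supported $d$-form in the variable $\zeta/|\xi|\in\mathbb R^d$ with integral $1$. Let $\sigma$ be a $(d-1)$-form on the sphere of directions $(\xi,\zeta)$ with integral $1$ over $S^{d-1}=\{\xi=0\}$. With the evident pullbacks, put
$$\tilde\omega=\omega\wedge\rho+\phi\wedge\sigma.$$
The first term vanishes near $\xi=0$, so $\tilde\omega$ is smooth. The second term vanishes on the cycle over strata of dimension less than $n$. By Fubini's theorem, $[\tilde\omega,0]$ restricts to $\Phi$ in the chart. Multiply $\tilde\omega$ by a cutoff function on $\mathbb R^N$ that equals $1$ near $p$. ∎

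Replace $M$ by such a neighbourhood of $p$. Fix $r>0$ and put $\Psi=\mu_r|_M\cdot\Phi$. By Lemma 4, (F1) and (F2),
$$\Psi(P,U)=\int_{\mathbb R^N}\Phi(P\cap B(y,r),U)\,dy.\tag{4}$$

We now rewrite (4) in terms of densities. Let $D=(E,K,A)$ be a corner at $x$. For $v\in S^{N-1}$, let $v^T$ and $v_E$ be its orthogonal projections to $T_xM$ and $E$. Let $\mathrm{II}$ be the second fundamental form of $M\subset\mathbb R^N$, with values in $(T_xM)^\perp$, and put
$$H_v(X,Y)=\tfrac1r\langle X,Y\rangle+\langle\mathrm{II}(X,Y),v\rangle.$$
If $v_E\neq0$, define the *cut corner* $D^v=(E',K',A')$ by
$$E'=E\cap v^\perp,\qquad K'=K+\mathbb R_{\ge0}\,v^T,\qquad A'_{\xi+sv^T}=(A_\xi+sH_v)|_{E'}\tag{5}$$
for $\xi\in E^\perp$ and $s\in\mathbb R$. This is well defined because $E'^\perp=E^\perp\oplus\mathbb Rv^T$.

**Lemma 5.** *Let $x$ lie in a stratum $F$ of a polyhedron $P$, with $k=\dim F<n$, and let $D=D_xP=(E,K,A)$. Then*
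$$\Theta_\Psi(D)=\kappa_Nr^N\,\Theta_\Phi(D)+r^{N-1}\int_{S^{N-1}}|v_E|\,\Theta_\Phi(D^v)\,dv.\tag{6}$$
*For $k=0$ the integral is omitted.*

*Proof. Step 1: the integral converges absolutely and is continuous in $x$.* Let $k\ge1$, and let $x$ range over a compact subset of $F$. If $\eta=\xi+sv^T$ is a unit vector with $\xi\in E^\perp$, projecting to $E$ gives $|s|\le1/|v_E|$. Hence $|\xi|\le2/|v_E|$ and $|A'_\eta|\le C/|v_E|$. Since $\dim E'=k-1$, formula (3) gives
$$|v_E|\,|\Theta_\Phi(D^v)|\le C'|v_E|^{2-k}.$$
The right side is integrable, because $\{v_E=0\}$ has codimension $k$ in the sphere.

Near a given $x_0\in F$, substitute $v=R_xu$, where $R_x\in O(N)$ depends continuously on $x$ and maps $T_{x_0}F$ to $T_xF$. The bound becomes independent of $x$, and the integrand is continuous in $x$ for almost every $u$. Continuity follows by dominated convergence.

*Step 2: the corners of $Q=P\cap B(y,r)$.* Apply Sard's theorem to the map $(x,v)\mapsto x-rv$ on each stratum times $S^{N-1}$. It shows that for almost every $y$ the sphere $\partial B(y,r)$ is transverse to all strata of $P$. For such $y$, the set $Q$ is a polyhedron.

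If $x\in F$ and $|x-y|<r$, then $D_xQ=D_xP$. Now let $x\in F$ and $|x-y|=r$, and put $v=(x-y)/r$. The set $Q$ is cut out of $P$ by the inequality $h\le r/2$, where $h(z)=|z-y|^2/(2r)$. As a function on $M$, $h$ has gradient $v^T$ and Hessian $H_v$ at $x$.

So near $x$ the stratum of $Q$ is $F\cap\partial B(y,r)$, its tangent space is $E'$, and the normal cone is $K'$. Differentiating the normal fields $\tilde\xi+s\nabla h$ gives $A'$. Thus $D_xQ=(D_xP)^v$. By Lemma 2, for a relatively compact Borel set $U\subset F$,
$$\Phi(Q,U)=\int_{U\cap B(y,r)}\Theta_\Phi(D_xP)\,dx+\int_{U\cap\partial B(y,r)}\Theta_\Phi\big((D_xP)^{(x-y)/r}\big)\,d\!\operatorname{vol}_{k-1}(x).$$

*Step 3: integration over $y$.* By Fubini's theorem, the first term integrates to $\kappa_Nr^N\int_U\Theta_\Phi(D_xP)\,dx$.

For the second term, consider the hypersurface $\{(x,y):|x-y|=r\}$ in $F\times\mathbb R^N$. Its normal is proportional to $(v_E,-v)$, where $v=(x-y)/r$ and $E=T_xF$. So the Jacobians of its projections to $\mathbb R^N$ and to $F$ have ratio $|v_E|:1$. Apply the coarea formula to both projections, which Step 1 permits. The second term then integrates to
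$$r^{N-1}\int_U\int_{S^{N-1}}|v_E|\,\Theta_\Phi\big((D_xP)^v\big)\,dv\,dx.$$

By (4) and Lemma 2, the two sides of (6) have the same integral over every such $U$. Both are continuous on $F$, so they are equal. ∎

## 5. Proof of Theorem 1

Let $\Phi$ be angular at $p$. By (F3), it suffices to show that $\Psi=\mu_r|_M\cdot\Phi$ is angular at $p$. We check condition (d) of Lemma 3.

Let $D=(E,K,0)$ be a flat corner at $p$, and let $g\in G_E$. Both $D$ and $gD$ are corners of polyhedra, so (6) applies to them.

Extend $g$ to an orthogonal linear map of $\mathbb R^N$ by the identity on $(T_pM)^\perp$. Then
$$(gv)_E=v_E,\qquad (gv)^T=g(v^T),\qquad H_{gv}=H_v.$$
The last equality holds because $\mathrm{II}$ takes values in $(T_pM)^\perp$. By (5), these equalities give
$$(gD)^{gv}=g(D^v).$$
Since $g$ fixes $E$, and hence $E\cap v^\perp$, pointwise, Lemma 3(c) for $\Phi$ gives
$$\Theta_\Phi(gD)=\Theta_\Phi(D),\qquad\Theta_\Phi\big((gD)^{gv}\big)=\Theta_\Phi(D^v).$$
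Write (6) for $gD$ and substitute $v\mapsto gv$ in the integral. We obtain $\Theta_\Psi(gD)=\Theta_\Psi(D)$. By Lemma 3, $\Psi$ is angular at $p$. ∎

**Remark.** Sometimes every curvature measure of degree $n-1$ is counted as angular, as in [6, §2.1.1]. This amounts to requiring (b) only for $\dim E\le n-2$. Our proof of (b) for $\Psi$ at $E$ uses (b) for $\Phi$ only at subspaces of $E$. So Theorem 1 holds under that convention too.

## 6. The pullback and classification theorems

Both results in this section are due to Wannerer [9]. With Lemma 3, the first no longer depends on the second.

**Theorem 6.** *Let $\iota:M\to\overline M$ be an isometric immersion. If $\Psi\in\mathcal C(\overline M)$ is angular at $\iota(p)$, then $\iota^*\Psi$ is angular at $p$.*

*Proof.* Locally $M$ is a submanifold of $\overline M$; let $\mathrm{II}$ be its second fundamental form. Let $D=(E,K,0)=D_pP$ be a flat corner in $M$. As a polyhedron in $\overline M$, $P$ has at $p$ the corner
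$$\overline D=\big(E,\ K\oplus(T_pM)^\perp,\ \eta\mapsto-\langle\mathrm{II},\eta\rangle|_E\big).$$
Lemma 2 gives $\Theta_{\iota^*\Psi}(D)=\Theta_\Psi(\overline D)$. Extend $g\in G_E$ by the identity on $(T_pM)^\perp$. Then $\overline{gD}=g\overline D$. So condition (c) for $\Psi$ gives condition (d) for $\iota^*\Psi$. ∎

For a subspace $E\subset\mathbb R^n$ with orthonormal basis $e_1,\dots,e_k$, write $\vec E=e_1\wedge\dots\wedge e_k$. A *constant coefficient curvature measure* of degree $k$ is obtained by integrating a constant form of bidegree $(k,n-k)$ on $\mathbb R^n\times\mathbb R^n$ over the outer normals of length at most $1$.

**Theorem 7.** *Let $0\le k\le n-2$, and let $f$ be a function on the $k$-dimensional subspaces of $\mathbb R^n$. The sum in (1), taken over $k$-faces, extends to a translation-invariant smooth curvature measure if and only if $f(E)=q(\vec E)$ for a quadratic form $q$ on $\bigwedge^k\mathbb R^n$. These extensions are exactly the constant coefficient curvature measures of degree $k$.*

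*Proof.* Suppose that the extension exists. We may assume $k\ge1$, since $q$ trivially exists for $k=0$. The first step is as in [9]. Apply Lemma 2 to parallelotopes at the origin, and shrink the normal cone to a ray. This gives
$$f(E)=\operatorname{vol}(S^{n-k-1})\,w(E,\xi)\quad\text{for all unit vectors }\xi\perp E.$$
For fixed $\xi$, formula (2) is bilinear in $\vec E$ and its Hodge dual in $\xi^\perp$. So on the subspaces of any one hyperplane, $f$ is a quadratic form in $\vec E$.

For an $n\times k$ matrix $X$ with columns $x_1,\dots,x_k$, put
$$Q(X)=f(\operatorname{span}X)\,|x_1\wedge\dots\wedge x_k|^2,$$
with $Q(X)=0$ if the columns are dependent. Fix all columns but one, and regard $Q$ as a function of that column. Any $k+1$ vectors lie in a hyperplane, so this function is a quadratic form on every $2$-plane.

We now use the argument of Jordan and von Neumann [8]. The symmetric function $b(x,y)=\frac14\big(Q(x+y)-Q(x-y)\big)$ is homogeneous in $x$. The parallelogram law gives $b(x+z,y)+b(x-z,y)=2b(x,y)$. Hence $b$ is bilinear. Thus $Q$ is a quadratic form in each column, and so it is a homogeneous polynomial of degree $2k$.

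For $k\times k$ matrices $T$ we have $Q(XT)=\det(T)^2Q(X)$. Apply the operator $\det(\partial/\partial T)^2$ to both sides; this is Cayley's $\Omega$-process. Let $p_I$ denote the maximal minors. The chain rule and the Cauchy–Binet formula give
$$\sum_{I,J}p_I(X)\,p_J(X)\,\big[p_I(\partial)p_J(\partial)Q\big]=c\,Q(X).$$
The brackets are constants, since $Q$ has degree $2k$. Writing $\det(T)^2=\sum_\alpha a_\alpha T^\alpha$, we have $c=\sum_\alpha\alpha!\,a_\alpha^2>0$. So $f$ is a quadratic form in $\vec E$.

Conversely, the constant forms of bidegree $(k,n-k)$ are the forms $\beta=\sum q_{IJ}\,dx_I\wedge *dy_J$ with $|I|=|J|=k$ and arbitrary real $q_{IJ}$. By polar coordinates in $y$, the curvature measure of $\beta$ is $[\omega,0]$, where $\omega$ is the contraction of $\beta/(n-k)$ with $\sum_i y_i\,\partial/\partial y_i$. Formula (2) gives $w(E,\xi)=0$ if $\dim E\ne k$, and otherwise
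$$w(E,\xi)=\frac1{n-k}\sum_{I,J}q_{IJ}\,p_I(\vec E)\,p_J(\vec E).$$
So these curvature measures are angular, and every quadratic form occurs. Extensions are unique, because the values on polytopes determine $\phi$ and $w$, and hence the curvature measure by (3) and Lemma 2. ∎

The space in Theorem 7 is therefore the degree-two part of the homogeneous coordinate ring of the Grassmannian. Its dimension is classically the number of semistandard tableaux with two columns of length $k$ and entries at most $n$ [7]. This number is $\frac1{n-k+1}\binom nk\binom{n+1}{k+1}$, the value in [9].
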